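\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S^2}
\newcommand{\Sq}{\mathbb S^3}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\Col}{\mathfrak C}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ord}[1]{\lvert #1\rvert}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{The classification and the conjugacy classes of the amenable subgroups
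of the sphere braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\emph{Let $n\geq 3$. We classify the amenable, or equivalently virtually abelian,
subgroups of the sphere braid group $B_n(\St)$, in all ranks. Up to isomorphism, they are
the subgroups of an explicit finite family of groups built from iterated wreath products.
We describe the conjugacy classes of the maximal amenable subgroups, and we decide which
members of the family arise from them. We also characterise the virtually abelian groups
that embed in some sphere braid group, and for each such group we determine all of the
sufficiently large values of $n$ for which it embeds in $B_n(\St)$. The case of rank zero
is the classification of the finite subgroups due to Gon\c{c}alves and Guaschi.}
\end{abstract}

\section{Introduction}\label{sec:intro}

For $n\geq 3$, let $B_n(\St)$ be the fundamental group of the space of $n$-element subsets
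of the $2$-sphere, and for $m\geq 1$, let $B_m$ be Artin's braid group. The full twist
$\Delta_n\in B_n(\St)$ has order $2$, and there is a central extension
\begin{equation}\label{eq:mcg}
1\longrightarrow \ang{\Delta_n}\longrightarrow B_n(\St)\stackrel{p}{\longrightarrow}
\M_{0,n}\longrightarrow 1,
\end{equation}
where $\M_{0,n}$ is the mapping class group of the sphere with $n$ marked points. From this
extension and Stukow's work on $\M_{0,n}$~\cite{St}, Gon\c{c}alves and Guaschi obtained the
following list.

\begin{thm}[\cite{GG1}]\label{th:finite}
Up to isomorphism, a maximal finite subgroup of $B_n(\St)$ is one of the following, and
each of them occurs: $\Z_{2(n-1)}$ $(n\geq 5)$; the dicyclic groups of order $4n$ and of
order $4(n-2)$ (the latter for $n=5$ or $n\geq 7$); and the binary tetrahedral
$(n\equiv 4 \bmod 6)$, octahedral $(n\equiv 0,2\bmod 6)$ and icosahedral
$(n\equiv 0,2,12,20 \bmod 30)$ groups.
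\end{thm}

The same authors went on to classify the virtually cyclic subgroups up to isomorphism,
leaving finitely many cases open~\cite{GG2}. These are the virtually abelian subgroups of
rank at most one. The rank can be as large as $n-3$~\cite{BLM}, and a subgroup that is not
virtually abelian contains a non-abelian free group~\cite{Iv,Mc}. So the virtually abelian
subgroups are exactly the amenable ones, and they are the natural limit for a
classification of this kind. Franks and Parwani studied the solvability of the subgroups
without pseudo-Anosov components~\cite{FP}, and Flores, Gonz\'alez-Meneses and
Le\'on-\'Alvarez computed the dimensions of the classifying spaces for the families of
virtually abelian subgroups~\cite{FGL}. We know of no classification in rank two or more.
In this paper we give one, for every $n$ and every rank.

The groups that occur are assembled from two kinds of blocks.

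\begin{defn}\label{def:planar}
A \emph{planar block} consists of an integer $q\geq 1$ and an action on a finite set $X$ of
one of the following groups:
\begin{enumerate}
\item[(0)] $L=\ang{a}\cong\Z$, where $\ord{X}\geq 2$.
\item[(I)] $L=\ang{a}\times\ang{t}\cong \Z^2$, where $\ord X\geq \max(3,2q)$.
\item[(II)] the Klein bottle group $L=\ang{a,b\mid a^2=b^2}$, where $q$ is even and
$\ord X\geq 3$.
\end{enumerate}
We require that all of the cycles of $a$ have length $q$, apart from at most one fixed
point, and likewise for $b$. We set $z_L=a^q$.

We define families $\mathbb A(m)$ of groups, each group having a distinguished central
element. The family $\mathbb A(1)$ consists of the trivial group. For $m\geq 2$, take a
planar block, and for each $x\in X$ a member $(A_x,z_x)$ of $\mathbb A(m_x)$ that depends
only on the orbit of $x$, where $\sum_x m_x=m$. Then $\mathbb A(m)$ consists of the groups
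\[
A=\Bigl(\prod_{x\in X}A_x\Bigr)\rtimes L,\qquad z_A=\bigl((z_x)_{x\in X},z_L\bigr),
\]
in which $L$ permutes the factors.
\end{defn}

Let $F$ be a finite subgroup of $\SO$. Its \emph{poles} are the points of $\St$ with
non-trivial stabiliser, and they form a set $P(F)$. If $X\subset\St$ is finite and
$F$-invariant, let $k(F,X)$ be the number of $F$-orbits in $X\cup P(F)$. A \emph{matching}
is an $F$-equivariant bijection between two such sets that fixes each pole in its domain.
If $F$ is cyclic, we choose a rotation $r$ of order $2\ord F$ such that $F=\ang{r^2}$, and a
half turn $s$ whose axis is perpendicular to that of $r$.

\begin{defn}\label{def:block}
Let $F$ and $X$ be as above, with $\ord X\geq 3$. A \emph{block} is a group $L\supset F$,
with an action on $X$ and a homomorphism $\rho\colon L\to\SO$ that extend those of $F$, of
one of the following types:
\begin{enumerate}
\item[(0)] $L=F$.
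\item[(I)] $L=F\rtimes\ang{t}$, with $t$ of infinite order and $k(F,X)\geq 4$. We are given
$g\in \SO$ normalising $F$ and a matching $\iota\colon g(X)\to X$. The element $t$ acts on
$F$ as $g$ does, it acts on $X$ by $\iota\circ g$, and $\rho(t)=g$.
\item[(II)] $L=F_1*_F F_2$, where $F_1,F_2\subset \SO$ contain $F$ with index $2$, and
$\rho$ is the inclusion on each factor. We are given $F_i$-invariant sets $X_i$ with
$X_1=X$ and $k(F_i,X_i)<k(F,X)$, and a matching $\iota\colon X_2\to X$ through which $F_2$
acts on $X$.
\end{enumerate}
If $F$ is cyclic, we require that $g\in\{1,s\}$ and that each $F_i$ be $\ang r$ or
$\ang{F,s}$. If $F$ is trivial, we require that $g=1$ and $F_1=F_2=\ang r$.
\end{defn}

Note that $\rho$ has finite image and is injective on finite subgroups. Let $\Z^X$ be the
permutation module with basis $(\eps_x)_{x\in X}$. By Proposition~\ref{prop:lifts}, there is
a unique extension
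\[
1\longrightarrow \Z^X\longrightarrow L^{\fr}\longrightarrow L\longrightarrow 1
\]
with the following property. If an element $h$ of $F$, $F_1$ or $F_2$ of order $d$ fixes
$x\in X$, and is the rotation through $2\pi j/d$ about $x$ (about $\iota^{-1}(x)$ in the
case of $F_2$), then for any lift $\tilde h$, the $x$-coordinate of $\tilde h^d$ is
congruent to $j$ modulo $d$. We regard the group $\Sq$ of unit quaternions as the double
cover of $\SO$.

\begin{defn}\label{def:W}
The family $\mathbb W(n)$ consists of the following groups.
\begin{enumerate}[(a)]
\item Take a block, and for each $x\in X$ a member $(A_x,z_x)$ of $\mathbb A(m_x)$ that
depends only on the orbit of $x$, where $\sum_x m_x=n$ and $m_x<n/2$. Set
\[
W=\Bigl(\Bigl(\prod_{x\in X}A_x\Bigr)\rtimes L^{\fr}\Bigr)\Big/
\ang{z_x^{-1}\eps_x\mid x\in X}.
\]
Then $\mathbb W(n)$ contains the pull-back $W^*=W\times_{\SO}\Sq$, formed using the
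composition of $W\to L$ with $\rho$.
\item If $n$ is even, take $(A_1,z_1),(A_2,z_2)\in \mathbb A(n/2)$, and set
$\zeta=(z_1,z_2^{-1})$. Then $\mathbb W(n)$ contains $(A_1\times A_2)/\ang{\zeta^2}$. If the
two members are equal, it also contains the extension of index $2$ of this group by an
element $w$ that exchanges the factors and satisfies $w^2=\zeta$.
\end{enumerate}
\end{defn}

Up to isomorphism, the families $\mathbb A(m)$ and $\mathbb W(n)$ are finite. Our main
result is the following.

\begin{thm}\label{th:main}
Let $n\geq 3$.
\begin{enumerate}[(a)]
\item Every member of $\mathbb W(n)$ is isomorphic to a subgroup of $B_n(\St)$.
\item Every maximal amenable subgroup of $B_n(\St)$ is isomorphic to a member of
$\mathbb W(n)$.
\end{enumerate}
So a group is isomorphic to an amenable subgroup of $B_n(\St)$ if and only if it embeds in
a member of $\mathbb W(n)$. The same statements hold for $B_m$ and $\mathbb A(m)$.
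\end{thm}

The groups of Theorem~\ref{th:finite} arise from blocks of type~(0) with every $m_x$ equal
to $1$.

We now turn to conjugacy. Let $\M(X)$ be the mapping class group of the sphere with marked
set $X$, and if $c$ is a colouring of $X$, let $\M(X,c)$ be the subgroup that preserves each
colour. A \emph{piece} is a triple $(X,c,L)$, where $\ord X\geq 3$ and $L$ is a maximal
amenable subgroup of $\M(X,c)$ that is irreducible, meaning that it preserves no non-empty
multicurve. Pieces are considered up to orientation-preserving homeomorphisms. Let
$\Col(m)$ be the set of conjugacy classes of maximal amenable subgroups of $B_m$. We use its
elements as colours, and assign to them the \emph{weight} $m$. The set $\Col(1)$ has one
element.

\begin{thm}\label{th:conj}\mbox{}
\begin{enumerate}[(a)]
\item For $m\geq 2$, the set $\Col(m)$ is in bijection with the set of pieces in which one
point has a special colour $\infty$, and the others have colours from
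$\Col(1),\ldots,\Col(m-1)$ of total weight $m$.
\item For $n\geq 3$, the set of conjugacy classes of maximal amenable subgroups of
$B_n(\St)$ is in bijection with the disjoint union of:
\begin{enumerate}[(i)]
\item the set of pieces of total weight $n$ whose points all have weight less than $n/2$.
\item if $n$ is even, the set of unordered pairs of elements of $\Col(n/2)$, repetition
being allowed.
\end{enumerate}
\end{enumerate}
The subgroup corresponding to a piece is the group of Definition~\ref{def:planar} or
\ref{def:W}(a) formed from its block and its colours. That corresponding to a pair is given
by Definition~\ref{def:W}(b), with $w$ adjoined exactly when the two colours are equal.
\end{thm}

Here we use the fact that pieces are virtually cyclic, and that each virtually cyclic
subgroup of $\M(X)$ is modelled on, or \emph{realises}, a block (see
Section~\ref{sec:blocks}). The next result determines the pieces, and hence the members of
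$\mathbb W(n)$ that arise from maximal amenable subgroups. By Nielsen realisation, $k(F,X)$
makes sense for any finite $F\subset \M(X)$. For a pseudo-Anosov element $\psi$, let
$E(\psi)$ be the stabiliser of its unordered pair of projective foliations.

\begin{prop}\label{prop:pieces}
Let $c$ be a colouring of $X$, where $\ord X\geq 3$.
\begin{enumerate}[(a)]
\item A finite subgroup $F$ of $\M(X,c)$ is a piece if and only if it is a maximal finite
subgroup, and $k(F',X)=3$ for each subgroup $F'$ of $F$ of index at most $2$.
\item The infinite pieces are the groups $E(\psi)\cap\M(X,c)$, where $\psi$ is
pseudo-Anosov.
\item A block of type~(I) or~(II) that preserves $c$ is realised by a piece if and only if
no finite subgroup $F'\supsetneq F$ of $\M(X,c)$ satisfies $k(F',X)=k(F,X)$. It is then
realised by infinitely many pieces.
\end{enumerate}
\end{prop}

One may also fix an abstract group $G$ and let $n$ vary. A group is \emph{poly-$\Z$} if it
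has a finite subnormal series with infinite cyclic factors. We call a homomorphism
$\theta\colon G\to\Sq$ \emph{admissible} if its image is finite and
$\theta^{-1}(\{\pm1\})=K\times\Omega$, where $K$ is poly-$\Z$ and $\theta$ is injective on
$\Omega$. Then $\overline G=G/\Omega$ acts on $\St$ through a finite group $\Phi\subset\SO$.
The stabiliser $\overline G_x$ of $x\in\St$ has a character
$\chi_x\colon \overline G_x\to\R/\Z$ given by the angle of rotation about $x$. Let $d_x$ be
the least $d\geq 1$ for which $d\chi_x$ lifts to a homomorphism $\overline G_x\to\R$. We say
that $n$ is \emph{compatible} with $\theta$ if it satisfies the condition in the following
table.
\begin{center}
\begin{tabular}{l|l}
$\Phi$ & condition\\ \hline
cyclic, fixing $x$ & $n\equiv 0,1,2 \bmod d_x$\\
dihedral of order $2q\geq 4$, $x$ a pole of order $q$ & $n\equiv 0,2\bmod \gcd(2d_x,q)$\\
tetrahedral & $n$ is even\\
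octahedral or icosahedral & $n\equiv 0,2\bmod 2d_x$ for all poles $x$ of odd order
\end{tabular}
\end{center}

\begin{thm}\label{th:abstract}
Let $G$ be a finitely generated virtually abelian group.
\begin{enumerate}[(a)]
\item If $G$ embeds in $B_n(\St)$, where $n\geq 3$, then $n$ is compatible with some
admissible homomorphism $G\to\Sq$.
\item There exists $n_0(G)$ such that the converse holds for all $n\geq n_0(G)$.
\end{enumerate}
In particular, $G$ embeds in some sphere braid group if and only if it has an admissible
homomorphism.
\end{thm}

If $G$ is finite then $d_x$ is the order of the pole $x$, and the table gives the
congruences satisfied by the subgroups of the groups in Theorem~\ref{th:finite}. Infinite
groups behave differently, as the following corollary shows (see also
Remark~\ref{rem:HW}).

\begin{cor}\label{cor:solv}
Let $n\geq 3$. Then $B_n(\St)$ has a non-solvable amenable subgroup if and only if $n$ is
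even and $n\notin\{4,6,8,10,14,16,18,22,26,28,34,38,46,58\}$.
\end{cor}

\begin{rems}\mbox{}
\begin{enumerate}[(a)]
\item Different data may give isomorphic members of $\mathbb W(n)$, and we do not remove
these repetitions. Theorem~\ref{th:conj} parametrises the infinitely many conjugacy classes
in terms of pseudo-Anosov classes, which we do not attempt to list. For $n<n_0(G)$, one
must use Theorem~\ref{th:main} in place of Theorem~\ref{th:abstract}(b).
\item Cutting along invariant curves goes back to~\cite{BLM,Iv,Mc}, and the decomposition
into tubular and interior braids is the one that Gonz\'alez-Meneses and Wiest used to
describe centralisers~\cite{GW}. Induction into a wreath product is the classical
construction of Kaloujnine and Krasner. The division of the infinite blocks into two types
follows~\cite{Wa,GG2}, and we realise them by the familiar device of bending.
\end{enumerate}
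\end{rems}

In Section~\ref{sec:blocks}, we realise the blocks and prove Proposition~\ref{prop:pieces}.
Theorems~\ref{th:main} and~\ref{th:conj} and Corollary~\ref{cor:solv} are proved in
Section~\ref{sec:class}, and Theorem~\ref{th:abstract} in Section~\ref{sec:abstract}.

\section{Realisation of the blocks}\label{sec:blocks}

Let $\HH$ be the group of orientation-preserving homeomorphisms of $\St$, and let $\HH(X)$
be the stabiliser of the finite set $X$, where $\ord X\geq 3$. Curves are essential and
simple, and are taken up to isotopy. We shall use the following known results.

\begin{enumerate}[(A)]
\item \cite{BLM,Iv,Mc} The amenable subgroups of $\M(X)$ are finitely generated and
virtually abelian, and the largest rank is $\ord X-3$. An infinite irreducible subgroup
contains a pseudo-Anosov element. If $\psi$ is pseudo-Anosov then $E(\psi)$ is virtually
cyclic, and contains every amenable subgroup that meets $\ang\psi$ non-trivially. Large
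powers of the Dehn twists about two intersecting curves generate a free group of rank~$2$.

\item \cite{Ke,MH} A finite subgroup of $\M(X)$ is the isomorphic image of a subgroup of
$\HH(X)$ that is conjugate in $\HH$ to a subgroup of $\SO$. This lift is unique up to
conjugation by a homeomorphism isotopic to the identity relative to $X$.

\item \cite{BH,MH} Let $F\subset\SO$ be finite and preserve $X$, let $k=k(F,X)$, and let
$\NN(F)$ be the normaliser of $F$ in $\M(X)$. Each element of $\NN(F)$ has a representative
that normalises $F$. Passing to $\St/F$, marked by the image of $X\cup P(F)$, identifies
$\NN(F)/F$ with a subgroup of finite index of $\M_{0,k}$, and lifts of pseudo-Anosov
elements are pseudo-Anosov. The fixed set $\mathcal T^F$ of $F$ in Teichm\"uller space is a
closed, connected complex submanifold of dimension $k-3$.

\item If $\ord X\geq 4$, the action of $\M(X)$ on its hyperbolic curve graph is cobounded
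and acylindrical, and the loxodromic elements are the pseudo-Anosov ones~\cite{MM,Bo}. Let
$o$ be a vertex and let $\psi$ be pseudo-Anosov. For each $D$ there exists $M$ such that if
the intersection of $h\ang\psi o$ with the $D$-neighbourhood of $\ang\psi o$ has diameter
greater than $M$, then $h\in E(\psi)$ (\cite[Proposition~6]{BF}, \cite[Section~6.1]{DGO}).
If a subgroup $U$ contains a pseudo-Anosov element and is not virtually cyclic, then there
is a largest finite subgroup $F^\sharp$ of $\M(X)$ normalised by $U$, and $U$ contains a
pseudo-Anosov element $\psi$ such that $E(\psi)=\ang\psi\times F^\sharp$
(\cite[Lemmas~5.5 and~5.6]{Hu}, see also~\cite{AMS}).
\end{enumerate}

In the situation of~(C), let $\widehat F$ be the pointwise stabiliser of $\mathcal T^F$ in
$\M(X)$. It is finite, and is normalised by $\NN(F)$. By~(C), a finite group $F'\supset F$
satisfies $k(F',X)\leq k(F,X)$, with equality if and only if $F'\subset \widehat F$.

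Let $\ZZ(F)$ be the path component of the identity in the centraliser of $F$ in $\HH$. Its
elements fix every pole of $F$.

\begin{lem}\label{lem:Z}\mbox{}
\begin{enumerate}[(a)]
\item Every matching extends to an element of $\ZZ(F)$.
\item An element of $\HH$ that normalises $F$ may be written as $fg$, where $f\in\ZZ(F)$ and
$g\in\SO$ normalises $F$. We may take $g\in\{1,s\}$ if $F$ is cyclic, and $g=1$ if $F$ is
trivial.
\item The mapping classes of the elements of $\ZZ(F)$ that fix $X$ pointwise form a subgroup
$U$ of finite index of $\NN(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
The quotient $\St/F$ is a Riemann sphere with at most three branch points. An isotopy of
$\St/F$ relative to these points that starts at the identity lifts to a path in $\ZZ(F)$.
Every orientation-preserving homeomorphism of $\St/F$ that fixes them is the end of such an
isotopy, so has a lift in $\ZZ(F)$.
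\begin{enumerate}[(a)]
\item The space of tuples of points of $\St\setminus P(F)$ lying in distinct orbits is
connected. Join a tuple of representatives of the free orbits of the domain to its image by
a path in this space. Project the path to $\St/F$, extend it to an isotopy, and lift.
\item The induced map of $\St/F$ agrees on the branch points with a M\"obius transformation.
So the given element is the product of an element of $\ZZ(F)$ and a M\"obius transformation
that normalises $F$. The latter is a rotation if $F$ is not cyclic. If $F$ is cyclic and
non-trivial, it is of the form $z\mapsto\lambda z^{\pm1}$ in a suitable coordinate, and the
maps $z\mapsto\lambda z$ belong to $\ZZ(F)$. If $F$ is trivial then $\ZZ(F)=\HH$.
\item Every pure mapping class of the marked quotient has a lift in $\ZZ(F)\cap\HH(X)$. So
by~(C), the image of this group has finite index in $\NN(F)$, and $U$ is the kernel of its
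action on $X$.\qedhere
\end{enumerate}
\end{proof}

Given a block, choose $f\in\ZZ(F)$ extending $\iota$. Define $\sigma_f\colon L\to\HH(X)$ to
be the inclusion on $F$ and on $F_1$, and set $\sigma_f(t)=fg$ in type~(I), and
$\sigma_f(h)=fhf^{-1}$ for $h\in F_2$ in type~(II). This homomorphism induces the given
action on $X$. If the resulting homomorphism $L\to\M(X)$ is injective, we call its image a
\emph{realisation} of the block.

\begin{prop}\label{prop:real}\mbox{}
\begin{enumerate}[(a)]
\item Up to a homeomorphism of $\St$, every virtually cyclic subgroup of $\M(X)$ is a
realisation of a block.
\item Every block has a realisation. A block of type~(I) or~(II) has infinitely many
pairwise non-conjugate realisations $L'$, each of which contains a pseudo-Anosov element
$u$ such that $E(u)=L'\widehat F$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For finite groups, this is~(B). An infinite virtually cyclic group is of the form
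$F\rtimes\ang t$ or $F_1*_FF_2$, where $F$ is finite and $[F_i:F]=2$~\cite{Wa}. In the first
case, we may suppose that $F\subset\SO$. Since $\NN(F)$ is infinite, $k(F,X)\geq 4$. By~(C)
and Lemma~\ref{lem:Z}(b), $t$ has a representative $fg$, and we take $\iota$ to be the
restriction of $f$.

In the second case, we may suppose that $F_1\subset\SO$. By the uniqueness in~(B), $F_2$ has
a lift that contains $F$. This lift is conjugate by some $h\in \HH$ to a group of rotations.
Isomorphic finite subgroups of $\SO$ are conjugate, so we may suppose that $h$ normalises
$F$. By Lemma~\ref{lem:Z}(b), the lift is then $fF_2f^{-1}$, where $f\in\ZZ(F)$ and
$F_2\subset\SO$. We take $X_2=f^{-1}(X)$. If $F$ is cyclic, the normalisation of
Definition~\ref{def:block} is achieved by conjugating by rotations that belong to $\ZZ(F)$.
Finally, if $k(F_1,X)=k(F,X)$ then $F_1\subset\widehat F$, and the whole group would lie in
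the finite group $\widehat FF_2$. The same argument applies to $F_2$.

(b) Type~(0) is clear. Otherwise $k(F,X)\geq 4$, so the group $U$ of Lemma~\ref{lem:Z}(c)
contains pseudo-Anosov elements and is not virtually cyclic. Let $F^\sharp$ and $\psi\in U$
be given by~(D). Then $\widehat F\subset F^\sharp$. Conversely, $\NN(F^\sharp)$ contains
$U$, and thus an abelian group of rank $k(F,X)-3$. So $k(F^\sharp,X)\geq k(F,X)$ by~(A)
and~(C), and $F^\sharp=\widehat F$. Therefore
\begin{equation}\label{eq:Epsi}
E(\psi)=\ang\psi\times\widehat F .
\end{equation}

We may multiply $f$ on the left by a representative of any element of $U$. In type~(I), we
may thus suppose that the class $\varphi$ of $\sigma_f(t)$ is not in $E(\psi)$. In
type~(II), let $a$ and $b$ be the classes of elements of $F_1\setminus F$ and
$\sigma_f(F_2\setminus F)$ respectively. They are of finite order, and are not in
$\widehat F$ because $k(F_i,X_i)<k(F,X)$. So they are not in $E(\psi)$
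by~\eqref{eq:Epsi}. Now multiply $f$ by $\psi^\ell$, and let $L_\ell$ be the image of $L$ in
$\M(X)$. It contains the element
\[
u=\psi^\ell\varphi \quad\text{in type~(I)},\qquad
u=b_\ell a,\ \text{where $b_\ell=\psi^\ell b\psi^{-\ell}$,}\quad\text{in type~(II).}
\]

In what follows, all bounds are independent of $\ell$. Let $J$ be a geodesic of the curve
graph from $o$ to $\psi^\ell o$. It lies in a bounded neighbourhood of $\ang\psi o$. In
type~(I), consider the segments $u^jJ$, where $j\in\Z$. In type~(II), consider alternately
$u^jJ$ and the reverse of $u^jb_\ell J$. Joining consecutive segments by arcs of bounded
length, we obtain a $u$-invariant path $\beta$. Let $\psi^{\pm}$ be the fixed points of
$\psi$ at infinity. Up to translation, the two segments at a junction run towards $\psi^-$
and $\varphi\psi^+$ in type~(I), and towards $\psi^-$ and $b\psi^-$, or $\psi^+$ and
$a\psi^+$, in type~(II). The two points of each pair are distinct by~(D), since
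$\varphi,a,b\notin E(\psi)$. So the Gromov products at the junctions are bounded, and for
large $\ell$, $\beta$ is a quasi-geodesic with uniform constants. Hence $u$ is
pseudo-Anosov, and its translation length tends to infinity with $\ell$.

The homomorphism $L\to L_\ell$ has infinite image, so its kernel is finite. It is injective
on finite subgroups, so $L_\ell$ is a realisation. Modulo $F$, each element of $L_\ell$ of
infinite order is a power of $u$. By comparing translation lengths, we see that the $L_\ell$
fall into infinitely many conjugacy classes.

The group $L_\ell\widehat F$ is virtually cyclic, so is contained in $E(u)$. Conversely, let
$h\in E(u)$. Then $\beta$ and $h\beta$ have the same endpoints, so $hJ$ lies in a bounded
neighbourhood of $\beta$. Since $\beta$ is a uniform quasi-geodesic whose segments have the
same length as $hJ$, only a bounded number of them come close to $hJ$. One of them,
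$\lambda J$ say, where $\lambda\in L_\ell$, is therefore close to $hJ$ along a length that
tends to infinity with $\ell$. For large $\ell$, (D) implies that
$\lambda^{-1}h\in E(\psi)\cap E(u)$. This intersection is finite, for otherwise
$E(\psi)=E(u)$ would contain $\varphi$ or $a$. By~\eqref{eq:Epsi}, it is contained in
$\widehat F$, and so $h\in L_\ell\widehat F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pieces}]
(b) The group $E(\psi)\cap\M(X,c)$ contains a power of $\psi$. So it is irreducible, and
by~(A) it is maximal amenable in $\M(X,c)$. Conversely, by~(A), an infinite piece lies in
such a group, and so is equal to it.

(c) The stated condition means that $\widehat F\cap\M(X,c)=F$. If it holds, then each of the
realisations $L'$ of Proposition~\ref{prop:real}(b) is equal to $E(u)\cap\M(X,c)$, so is a
piece. Conversely, a piece that realises the block normalises the finite group
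$\widehat F\cap\M(X,c)$, and so contains it by maximality. But the largest finite normal
subgroup of the block is $F$.

(a) We first note that $F$ is irreducible if and only if $k(F,X)=3$. Indeed, if $F$
preserves a non-empty multicurve then it centralises the associated multitwist, and so
$k(F,X)\geq 4$ by~(C). If $k(F,X)\geq 4$, a power of a Dehn twist of the quotient lifts to a
multitwist of infinite order, and $F$ preserves its curves.

Suppose that $F$ is a piece. Then it is maximal finite, and $k(F,X)=3$. If a subgroup $F'$
of index $2$ satisfied $k(F',X)\geq 4$, then $F*_{F'}F$, with the identity matching, would
be a block. A realisation of it would be an infinite amenable subgroup of $\M(X,c)$
containing $F$, a contradiction.

Conversely, suppose that the conditions hold, and that $F$ is strictly contained in an
amenable subgroup $L$ of $\M(X,c)$. Then $L$ is infinite and irreducible, so is virtually
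cyclic by~(A). Its largest finite normal subgroup $F'$ has index at most $2$ in every
maximal finite subgroup of $L$, in particular in $F$. But $\NN(F')$ is infinite, so
$k(F',X)\geq 4$, which is a contradiction.
\end{proof}

We now lift the realisations to three extensions. Let $B(X)$ be the sphere braid group
based at $X$. Choose disjoint parametrised discs $D_x$ centred at the points of $X$, and let
$\M^{\fr}(X)$ be the mapping class group of those homeomorphisms that permute the discs and
respect their parametrisations. It is an extension of $\M(X)$ by $\Z^X$, where $\eps_x$ is
the twist about $\partial D_x$~\cite[Section~3.6]{FM}.

\begin{prop}\label{prop:lifts}
Let $L\subset\M(X)$ be a realisation of a block.
\begin{enumerate}[(a)]
\item The preimage of $L$ in $B(X)$ is equivalent, as an extension of $L$, to
$L\times_{\SO}\Sq$.
\item The extension $L^{\fr}$ of Section~\ref{sec:intro} exists and is unique. It is the
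preimage of $L$ in $\M^{\fr}(X)$.
\item If $x\in X\cap P(F)$, there is a homomorphism $\tau_x$ from the stabiliser
$L^{\fr}_x$ to $\R$ such that $\tau_x(\eps_x)=1$ and $\tau_x(\eps_y)=0$ for $y\neq x$, and
whose reduction modulo $\Z$ is the angle of rotation of $\rho$ about $x$, divided by $2\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The universal cover $\widetilde\HH\to\HH$ is two-sheeted, and restricts to $\Sq\to\SO$.
The homotopy sequence of the evaluation fibration identifies $B(X)$ with $\pi_0$ of the
preimage of $\HH(X)$ in $\widetilde\HH$. So the preimage of $L$ is the pull-back of
$\widetilde\HH$ by $\sigma_f$. A path from $f$ to the identity in $\ZZ(F)$ deforms $\sigma_f$
to $\rho$ through homomorphisms $L\to\HH$, and the pull-back does not change along the path.

(b) Let $h$ be a rotation of order $d$ through $2\pi j/d$ about $x$. To lift it to
$\M^{\fr}(X)$, we undo its rotation of $D_x$ by a fractional twist in a collar. So the
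$x$-coordinate of $\tilde h^d$ is $\pm j$ modulo $d$, with a universal sign, and we measure
angles so that this sign is positive. (The family $\mathbb W(n)$ does not depend on this
convention, because replacing $X$ by $-X$ reverses all of the angles.) This proves
existence.

By Shapiro's lemma, $H^2(L;\Z^X)=\prod_x H^2(L_x;\Z)$, where $x$ runs over representatives
of the orbits. The group $L_x$ acts on a tree with finite stabilisers, and $H^1(C;\Z)=0$ if
$C$ is finite. By the Mayer--Vietoris sequence, a class in $H^2(L_x;\Z)$ is thus determined
by its restrictions to the finite subgroups. These subgroups are cyclic, and are conjugate
in $L$ into $F$, $F_1$ or $F_2$. So the restrictions are prescribed by the defining property
of $L^{\fr}$.

(c) The deformation in~(a) fixes the poles of $F$. So $L_x$ is the stabiliser of $x$ under
$\rho$, and an element of $L_x$ of finite order has the same angle at $x$ under $\sigma_f$
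and under $\rho$. The central extension $L_x^{\fr}/\ang{\eps_y\mid y\neq x}$ of $L_x$ thus
has the same restrictions to finite subgroups as the pull-back of $\R\to\R/\Z$ by the angle
character. As in~(b), the two extensions are equivalent, and this yields $\tau_x$.
\end{proof}

The third extension is the Artin braid group. If $z$ is the full twist of $B_k$, where
$k\geq 2$, we identify $B_k/\ang z$ with the stabiliser of $\infty$ in
$\M(X\cup\{\infty\})$, where $\ord X=k$.

\begin{lem}\label{lem:planar}
The preimages in $B_k$ of the virtually cyclic subgroups of $B_k/\ang z$, together with $z$
and their actions on $X$, are up to isomorphism exactly the planar blocks with $\ord X=k$.
\end{lem}

\begin{proof}
A finite subgroup of $B_k/\ang z$, of order $q$ say, is a group of rotations about $\infty$.
It is therefore cyclic, and acts freely on $X$ apart from at most one fixed point. As $B_k$
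is torsion free, its preimage is infinite cyclic, with a unique generator $a$ such that
$a^q=z$. This generator projects to the rotation through $2\pi/q$, in a fixed sense.

In type~(I), a lift of $t$ normalises $\ang a$ and commutes with $a^q$, so it commutes with
$a$. In type~(II), the preimage is the amalgam of $\ang a$ and $\ang b$ along subgroups of
index $2$, and $a^2=b^2$ because $a^q=b^q$. For the group of order $q$, the number
$k(\,\cdot\,,X\cup\{\infty\})$ is $k+1$ if $q=1$, and is $2+\lfloor k/q\rfloor$ if
$q\geq 2$. So the inequalities of Definition~\ref{def:block} are equivalent to those of
Definition~\ref{def:planar}.

Conversely, given a planar block, embed $X$ in the plane so that $a$ acts as the rotation
through $2\pi/q$, and in type~(II), choose a second embedding that does the same for $b$. In
type~(I), the permutation $t$ is a matching for the group generated by $a$, and we take
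$g=1$. In type~(II), the bijection between the two copies of $X$ is a matching for the group
generated by $a^2=b^2$. We thus obtain a block on $X\cup\{\infty\}$ that fixes $\infty$. It
has a realisation by Proposition~\ref{prop:real}(b), whose preimage is the given planar
block.
\end{proof}

\section{The classification of the maximal amenable subgroups of
$B_n(\St)$}\label{sec:class}

Zorn's lemma shows that every amenable subgroup of a group lies in a maximal one. A maximal
amenable subgroup contains every abelian normal subgroup. By~\eqref{eq:mcg}, we may
therefore work in $\M_{0,n}$.

Let $\mathcal G$ be $B_m$, viewed as the mapping class group of a disc with $m\geq 2$ marked
points, or $\M_{0,n}$. Consider a family of discs $(D_x)_{x\in X}$ with disjoint interiors
that together contain all of the marked points, where $D_x$ contains $m_x\geq 1$ of them.
Let $z_x$ be the full twist of $B_{m_x}$, and let $\Gamma\subset\mathcal G$ be the
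stabiliser of the family up to isotopy. In each of the following cases, $\Gamma$ is the
quotient of a permutational semi-direct product
\[
\widetilde\Gamma=\Bigl(\prod_{x\in X}B_{m_x}\Bigr)\rtimes Q
\]
by an abelian normal subgroup (see~\cite{GW} and~\cite[Section~3.6]{FM}).
\begin{enumerate}[(i)]
\item $\mathcal G=B_m$, the discs are disjoint, and $\ord X\geq 2$. Here $Q$ is the subgroup
of $B_{\ord X}$ that preserves the weights $m_x$, and $\Gamma=\widetilde\Gamma$. The full
twist of $B_m$ is $((z_x),z)$, where $z$ is that of $B_{\ord X}$.
\item $\mathcal G=\M_{0,n}$, the discs are disjoint, and $\ord X\geq 3$. Here $Q$ is the
subgroup of $\M^{\fr}(X)$ that preserves the weights, and
$\Gamma=\widetilde\Gamma/\ang{z_x^{-1}\eps_x\mid x\in X}$.
\item $\mathcal G=\M_{0,n}$, and the discs are two hemispheres, each of weight $n/2$. Here
$Q=\Z_2$ is generated by a half turn, and $\Gamma=\widetilde\Gamma/\ang\zeta$, where
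$\zeta=(z_1,z_2^{-1})$.
\end{enumerate}

\begin{lem}\label{lem:cover}
In case~(ii), $p^{-1}(\Gamma)$ is the pull-back of $B(X)\to\M(X)$ by $\Gamma\to\M(X)$. In
case~(iii), it is obtained from $(B_{n/2}\times B_{n/2})/\ang{\zeta^2}$ by adjoining an
element $w$ that exchanges the factors and satisfies $w^2=\zeta=\Delta_n$.
\end{lem}

\begin{proof}
In case~(ii), let $\HH_D$ be the group of homeomorphisms that preserve the marked set and
permute the discs, so that $\pi_0(\HH_D)=\Gamma$. Coning off over each disc defines a
continuous homomorphism $\HH_D\to\HH(X)$. The Alexander trick joins it to the inclusion by a
path of continuous homomorphisms $\HH_D\to\HH$. So the two pull-backs of $\widetilde\HH$ to
$\HH_D$ are isomorphic, and the result follows by taking $\pi_0$.

In case~(iii), the inclusions of the hemispheres induce a homomorphism
$B_{n/2}\times B_{n/2}\to B_n(\St)$. The image of $\zeta$ turns both hemispheres once in the
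same direction about their common axis, so is $\Delta_n$. The half turn lifts to an element
$w$ of $\Sq$ whose square is $-1$, and conjugation by $w$ exchanges the two factors.
\end{proof}

For each colour $\gamma\in\Col(j)$, fix a representative $A_\gamma\subset B_j$. It contains
the full twist. In the next lemma, a colouring $c$ of $X$ satisfies $c(x)\in\Col(m_x)$, and
$Q_c$ is its stabiliser in $Q$.

\begin{lem}\label{lem:wreath}
Up to conjugacy, the maximal amenable subgroups of $\widetilde\Gamma$ are the groups
$\bigl(\prod_xA_{c(x)}\bigr)\rtimes\Lambda$, where $c$ is a colouring and $\Lambda$ is a
maximal amenable subgroup of $Q_c$. Two such groups are conjugate if and only if the pairs
$(c,\Lambda)$ are conjugate under $Q$.
\end{lem}

\begin{proof}
Let $G\subset\widetilde\Gamma$ be amenable, with image $G_Q$ in $Q$, and write $g(y)$ for
the coordinate of $g\in G$ in $B_{m_y}$. Let $x$ be a representative of an orbit of $G$. The
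map $g\mapsto g(x)$ is a homomorphism on the stabiliser $G_x$. Its image is amenable, so
lies in $v_xA_\gamma v_x^{-1}$ for some $\gamma$ and some $v_x\in B_{m_x}$. For each $y$ in
the orbit of $x$, set $c(y)=\gamma$, choose $g_y\in G$ sending $x$ to $y$, with $g_x=1$, and
set $v_y=g_y(y)v_x$. Let $v=(v_y)_{y\in X}$. If $g\in G$ sends $y'$ to $y$, the
$y$-coordinate of $v^{-1}gv$ is
\[
v_y^{-1}g(y)v_{y'}=v_x^{-1}\cdot(g_y^{-1}gg_{y'})(x)\cdot v_x\in A_\gamma .
\]
Hence
\begin{equation}\label{eq:into}
v^{-1}Gv\subset\Bigl(\prod_{x\in X}A_{c(x)}\Bigr)\rtimes G_Q,\qquad G_Q\subset Q_c .
\end{equation}
It follows that every maximal amenable subgroup is of the stated form.

Now suppose that $G$ contains a group of the stated form, with data $(c',\Lambda)$.
By~\eqref{eq:into}, $A_{c'(x)}\subset v_xA_{c(x)}v_x^{-1}$ for all $x$. By maximality these
inclusions are equalities. So $c=c'$, and the kernel of $G\to Q$ is $\prod_xA_{c'(x)}$.
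Further, $\Lambda\subset G_Q\subset Q_{c'}$, so $G_Q=\Lambda$, and $G$ is equal to the given
group. For the last statement, note that $c$ may be read off from the intersection with
$\prod_xB_{m_x}$, and $\Lambda$ from the projection to $Q$.
\end{proof}

In case~(ii), $Q_c$ is an extension of $\M(X,c)$ by an abelian group, so $\Lambda$ is the
preimage of a maximal amenable subgroup $L$ of $\M(X,c)$. The same holds in case~(i), with
the extra point $\infty$. In case~(iii), $\Lambda=Q_c$, and the datum is an unordered pair
of colours. Lemma~\ref{lem:wreath} thus classifies the maximal amenable subgroups of
$\Gamma$.

\begin{proof}[Proof of Theorem~\ref{th:conj}]
By a \emph{cut}, we mean a family of discs as in~(i), as in~(ii) with all weights less than
$n/2$, or as in~(iii). Every multicurve $C$, possibly empty, determines a cut as follows. In
the disc, consider the component of the complement of $C$ that contains the boundary. In the
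sphere, there may be a curve of $C$ with $n/2$ marked points on each side. It is then
unique, and gives a cut as in~(iii). If there is no such curve, direct each edge of the tree
dual to $C$ towards the side with more marked points, and consider the component that
corresponds to the unique sink. The cut consists of the discs complementary to the chosen
component, together with a small disc around each marked point of that component. This
construction is equivariant.

Let $G$ be a maximal amenable subgroup of $\mathcal G$, and let $C(G)$ be the set of curves
whose Dehn twists belong to $G$. It is $G$-invariant, and is a multicurve by~(A). If $G$
preserves a multicurve then it normalises the abelian group generated by the corresponding
twists, so contains this group. Thus $C(G)$ contains every $G$-invariant multicurve.

Let $\Gamma$ be the stabiliser of the cut determined by $C(G)$. Then $G$ is a maximal
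amenable subgroup of $\Gamma$, so is described by Lemma~\ref{lem:wreath}. In cases~(i)
and~(ii), the group $L$ is irreducible. For an $L$-invariant multicurve would give
$G$-invariant curves lying outside the discs and not parallel to their boundaries, whereas
$C(G)$ has no such curves. So $G$ gives rise to a piece, or to a pair of colours.

Conversely, take a piece or a pair of colours as in the statement, and a cut with the
corresponding weights. Let $G$ be the associated maximal amenable subgroup of $\Gamma$, and
let $G'\supset G$ be maximal amenable in $\mathcal G$. The twists $z_x$ belong to $G$, so
$C(G')$ contains $\partial D_x$ whenever $m_x\geq 2$. Any curves of $C(G')$ lying outside
the discs and not parallel to their boundaries would form an $L$-invariant multicurve, so
there are none. Hence $C(G')$ determines the given cut. Thus $G'\subset\Gamma$, and $G'=G$.

We have also shown that $G$ determines its cut. Two cuts with the same weights differ by an
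element of $\mathcal G$, and a conjugacy between two groups that have the same cut belongs
to its stabiliser. The bijections now follow from the last statement of
Lemma~\ref{lem:wreath}.

It remains to identify the groups. Pieces are virtually cyclic by
Proposition~\ref{prop:pieces}. In case~(i), $\Lambda$ is a planar block by
Lemma~\ref{lem:planar}. By induction on $m$, each $A_\gamma$, with the full twist as its
distinguished element, therefore belongs to $\mathbb A(m)$. In case~(ii), $L$ realises a
block by Proposition~\ref{prop:real}(a), and $\Lambda=L^{\fr}$ by
Proposition~\ref{prop:lifts}(b). So $G=W$, and $p^{-1}(G)\cong W^*$ by
Lemma~\ref{lem:cover} and Proposition~\ref{prop:lifts}(a). In case~(iii),
Lemma~\ref{lem:cover} yields the group of Definition~\ref{def:W}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part~(b) and its analogue for $B_m$ are contained in Theorem~\ref{th:conj}. By
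Lemma~\ref{lem:planar}, case~(i) and induction on $m$, each $A\in\mathbb A(m)$ embeds in
$B_m$ in such a way that $z_A$ is the full twist.

Given the data of Definition~\ref{def:W}(a), choose such embeddings of the $A_x$, constant
on orbits, and a realisation of the block (Proposition~\ref{prop:real}(b)). By case~(ii) and
Proposition~\ref{prop:lifts}(b), $W$ embeds in $\M_{0,n}$. Its preimage is $W^*$ by
Lemma~\ref{lem:cover} and Proposition~\ref{prop:lifts}(a). The groups of
Definition~\ref{def:W}(b) embed by Lemma~\ref{lem:cover}. Finally, all of these groups are
amenable, since they are obtained from finite and abelian groups by forming extensions and
quotients.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:solv}]
The members of $\mathbb A(m)$ are solvable, and so is $L/F$ for every block. Hence a member
of $\mathbb W(n)$ is non-solvable if and only if it comes from a block for which $F$ is
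icosahedral. The orbits of this group have sizes $12$, $20$, $30$ and $60$, and in a block
of type~(0) they may be given arbitrary weights. So the condition is that
$n=12i+20j+30k$ for some integers $i,j,k\geq 0$. The even integers $n\geq 4$ that are not of
this form are those listed.
\end{proof}

\section{Realisation of a given virtually abelian group as a subgroup of
$B_n(\St)$}\label{sec:abstract}

We start with two lemmas about the Artin braid groups.

\begin{lem}\label{lem:nu}
Let $A\in\mathbb A(m)$, where $m\geq 2$. Then $A$ is poly-$\Z$, and there is a homomorphism
$\nu\colon A\to\Z$ such that $\delta=\nu(z_A)$ is positive and $m\equiv 0,1\bmod\delta$.
\end{lem}

\begin{proof}
We argue by induction on $m$. The three groups of Definition~\ref{def:planar} are poly-$\Z$,
so $A$ is too. Let $\nu_L\colon A\to L\to\Z$ send $a$ and $b$ to $1$ and $t$ to $0$, so that
$\nu_L(z_A)=q$. If $m\equiv 0,1\bmod q$, take $\nu=\nu_L$. If not, then $q\geq 3$, and $a$
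has a fixed point $x$ with $m_x\geq 2$ and $m\equiv m_x\bmod q$. Since $x$ is the only fixed
point of the central element $a^2$, it is fixed by $L$. So $A$ projects onto $A_x$, and by
induction we obtain $\nu_x\colon A\to\Z$ with $\nu_x(z_A)=\delta_x>0$ and
$m_x\equiv 0,1\bmod\delta_x$. Take $\nu$ to be an integral combination of $\nu_L$ and
$\nu_x$ for which $\delta=\gcd(q,\delta_x)$.
\end{proof}

We shall use the following construction twice. Suppose that a homomorphism
$H\to Q$, $h\mapsto \bar h$, gives an action of $H$ on $X$, and that for a representative
$x$ of each orbit we have a homomorphism $\eta_x\colon H_x\to B_{m_x}$. For $y$ in the orbit
of $x$, choose $h_y\in H$ sending $x$ to $y$, with $h_x=1$. Then
\begin{equation}\label{eq:induce}
h\longmapsto\Bigl(\bigl(\eta_x(h_y^{-1}h\,h_{h^{-1}y})\bigr)_{y\in X},\ \bar h\Bigr)
\end{equation}
defines a homomorphism $H\to\widetilde\Gamma$, whose $x$-coordinate on $H_x$ is $\eta_x$.

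\begin{lem}\label{lem:polyZ}
A virtually abelian group $K$ embeds in some $B_m$ if and only if it is poly-$\Z$.
\end{lem}

\begin{proof}
Subgroups of poly-$\Z$ groups are poly-$\Z$, so necessity follows from Theorem~\ref{th:main}
and Lemma~\ref{lem:nu}. (It is also a consequence of the left orderability of $B_m$.) For
the converse, we use induction on the rank, the trivial group being clear. Let
$\pi\colon K\to\Z$ be surjective, with kernel $K_1$, and embed $K_1$ in $B_{m_1}$. Let $V$ be
an abelian normal subgroup of $K$ of finite index, and choose $v\in V$ with $\pi(v)\geq 2$.
The product $v'$ of the conjugates of $v$ by a transversal of $V$ is central in $K$, and
$q=\pi(v')\geq 2$. So $\pi^{-1}(q\Z)=K_1\times\ang{v'}$, and this group maps to $B_{m_1}$ by
projection onto $K_1$. Map $K$ to $B_q$ by $h\mapsto(\sigma_1\cdots\sigma_{q-1})^{\pi(h)}$,
where the $\sigma_i$ are the standard generators. In case~(i) of Section~\ref{sec:class},
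formula~\eqref{eq:induce} then gives a homomorphism $K\to B_{qm_1}$. Its kernel lies in
$K_1$, on which it is injective.
\end{proof}

Now let $\theta\colon G\to\Sq$ be admissible. Note that $d_x$ divides the order of the
stabiliser $\Phi_x$, and is constant on orbits. By a \emph{distribution}, we mean a finitely
supported $\Phi$-invariant function $x\mapsto m_x$ from $\St$ to $\Z$ such that
$m_x\equiv 0,1\bmod d_x$ for all $x$. Its \emph{total} is $\sum_xm_x$.

\begin{lem}\label{lem:distr}
An integer is compatible with $\theta$ if and only if it is the total of a distribution.
\end{lem}

\begin{proof}
An orbit for which $d_x\leq 2$ contributes an arbitrary multiple of its size. This applies
to the free orbits and to the poles of order $2$. If $\Phi$ is trivial, there is nothing to
prove. Otherwise, the totals are as follows, where $m$ and $m'$ are the values on the other
orbits of poles:
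\[
m+m'+\ord\Phi\Z,\quad 2m+q\Z,\quad 4m+4m'+6\Z,\quad 8m+6m'+12\Z,\quad 20m+12m'+30\Z,
\]
in the cyclic, dihedral, tetrahedral, octahedral and icosahedral cases respectively. In the
cyclic case, the two poles have the same value of $d_x$. In the tetrahedral and octahedral
cases, since the values $0$ and $1$ are always allowed, the totals reduce to $2\Z$ and to
$8m+6\Z$ respectively. In the icosahedral case, they are even, and are congruent to $2m$
modulo $3$ and to $2m'$ modulo $5$. This gives the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:abstract}(a)]
Let $G\subset B_n(\St)$. Then $p(G)$ lies in one of the maximal amenable subgroups described
in Section~\ref{sec:class}. In each of the two cases below, we define $\theta$ on a group
containing $G$ and $\Delta_n$, in such a way that $\theta$ has finite image,
$\theta(\Delta_n)=-1$, and $\theta^{-1}(\{\pm1\})=K_0\times\ang{\Delta_n}$ with $K_0$
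poly-$\Z$. The intersection of this last group with $G$ is
$(G\cap K_0)\times\ang{\Delta_n}$ if $\Delta_n\in G$, and embeds in $K_0$ otherwise. So the
restriction of $\theta$ to $G$ is admissible, and $\overline G=p(G)$. By
Lemma~\ref{lem:distr}, it will then suffice to find a distribution of total $n$.

\medskip
\emph{First case: the cut is as in~(iii).} Then $G$ lies in a group of
Definition~\ref{def:W}(b). For $i=1,2$, let $\nu_i$ and $\delta_i$ be given by
Lemma~\ref{lem:nu} for $A_i$, with the same choice if $A_1=A_2$. Let $\xi\colon
A_1\times A_2\to\R$ be the homomorphism $\frac12(\nu_1/\delta_1-\nu_2/\delta_2)$, so that
$\xi(\zeta)=1$. Define $\theta=\exp(\pi\mathbf i\,\xi)$ on $A_1\times A_2$, and
$\theta(w)=\mathbf j$, where $\mathbf i,\mathbf j$ are the usual quaternions. This respects
the relations, and we may take $K_0=\ker\xi$.

Let $\pm x$ be the points on the axis $\mathbf i$. Their stabiliser in $\overline G$
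consists of the elements that do not exchange the hemispheres, and
$\chi_{x}=-\chi_{-x}=\pm\xi$ modulo $\Z$. The homomorphism $\delta_1\xi-\nu_1$ vanishes on
$\zeta$, so it defines a lift of $\pm\delta_1\chi_x$. Thus $d_{\pm x}$ divides $\delta_1$,
and setting $m_x=m_{-x}=n/2$ gives a distribution.

\medskip
\emph{Second case: the cut is as in~(ii).} Let $L$ be the image of $p(G)$ in $\M(X)$. It is
virtually cyclic, so realises a block, and $G$ lies in the group $W^*$ formed from this
block and the groups $A_x$. Let $\theta$ be the projection $W^*\to\Sq$. The kernel $K_0$ of
$W\to\SO$ is an extension of $\ker\rho$ by $\prod_xA_x$. The group $\ker\rho$ is torsion free
and virtually cyclic, so is trivial or infinite cyclic. Hence $K_0$ is poly-$\Z$. Note that
$\Phi=\rho(L)$, and that $L$ acts on $X\cap P(F)$ through $\rho$.

Let $x\in X\cap P(F)$ be such that $m_x\geq 2$, and let $\nu$ and $\delta$ be given by
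Lemma~\ref{lem:nu} for $A_x$. With $\tau_x$ as in Proposition~\ref{prop:lifts}(c), the
homomorphism $\delta\tau_x+\nu$ is defined on the stabiliser of $x$ in
$(\prod_yA_y)\rtimes L^{\fr}$, and it vanishes on each $z_y^{-1}\eps_y$. It thus defines a
lift of $\delta\chi_x$, so $d_x$ divides $\delta$. It follows that the weights of the points
of $X\cap P(F)$ form a distribution.

Let $n'$ be the total weight of $X\setminus P(F)$, which is divisible by $\ord F$. Let $\mu$
be the greatest common divisor of the sizes of those $\Phi$-orbits for which $d_x\leq 2$.
The set of totals of distributions is invariant under the addition of $\mu$, so it suffices
to show that $\mu$ divides $n'$. Now $\mu$ divides $\ord\Phi$. If $\Phi$ is not cyclic then
it has a pole of order $2$, and so $\mu$ divides $\ord\Phi/2$. This settles the cases where
$\Phi=F$, or where $\Phi$ is not cyclic and $[\Phi:F]=2$. A non-cyclic group $F$ other than
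$\Z_2\times\Z_2$ has index at most $2$ in its normaliser in $\SO$. In view of the
normalisations in Definition~\ref{def:block}, three cases remain.
\begin{enumerate}[(1)]
\item $F$ is trivial. Then $\ord\Phi\leq 2$, and $\mu=1$.
\item $F$ is cyclic and non-trivial, and some $F_i$ is equal to $\ang r$. This factor acts
freely on $X\setminus P(F)$, so $2\ord F$ divides $n'$. The group $\Phi$ is $\ang r$ or
$\ang{r,s}$, and in both cases $\mu$ divides $2\ord F$.
\item $F\cong\Z_2\times\Z_2$, and $\Phi$ is tetrahedral or octahedral. The finite subgroups
of $L$ are then $2$-groups. If $x$ is a pole of $\Phi$ of order $3$, the group
$\rho^{-1}(\Phi_x)$ is therefore torsion free, so is infinite cyclic. As $\chi_x$ factors
through this group, $d_x=1$. Hence $\mu$ divides both $\ord\Phi/3$ and $\ord\Phi/2$, and so
divides $4=\ord F$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:abstract}(b)]
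Fix an admissible $\theta$. The kernel $K$ of $\overline G\to\Phi$ is poly-$\Z$, so embeds in
some $B_{m_0}$ by Lemma~\ref{lem:polyZ}. We first show that $G$ embeds in $B_n(\St)$ for
every $n\geq (m_0+5)\ord\Phi$ that is compatible with $\theta$.

Take a distribution of total $n$, and reduce its value at each pole $x$ modulo
$\ord{\Phi_x}$, so that $0\leq m_x<\ord{\Phi_x}$. We still have $m_x\equiv0,1\bmod d_x$.
There are at most three orbits of poles, so the poles now contribute $n-m'\ord\Phi$ for some
integer $m'\geq m_0+2$. Let $X$ consist of the poles for which $m_x>0$, together with three
free orbits of weights $m'-2$, $1$ and $1$. Consider a family of discs with these weights as
in case~(ii), and the block of type~(0) given by $\Phi$. Let
$H=\overline G\times_\Phi\Phi^{\fr}$. This group maps to $Q$, and is an extension of
$\overline G$ by $\Z^X$.

For a representative $x$ of each orbit, we define $\eta_x\colon H_x\to B_{m_x}$ such that
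$\eta_x(\eps_x)=z_x^{-1}$ and $\eta_x(\eps_y)=1$ for $y\neq x$. If $m_x=1$, there is nothing
to do. If $x$ lies in the first free orbit then $H_x=K\times\Z^X$, and on $K$ we take an
embedding in $B_{m'-2}$. Suppose that $x$ is a pole and that $m_x\geq 2$. Since $d_x$
divides $m_x$ or $m_x-1$, there is a rotation braid $a\in B_{m_x}$ such that $a^{d_x}=z_x$.
Let $\lambda\colon\overline G_x\to\R$ be a lift of $d_x\chi_x$. Then $d_x\tau_x-\lambda$ is a
homomorphism $H_x\to\Z$, and we set $\eta_x=a^{\lambda-d_x\tau_x}$.

The homomorphism $H\to\widetilde\Gamma$ given by~\eqref{eq:induce} sends each $\eps_y$ to
$z_y^{-1}\eps_y$. So it induces a homomorphism $\overline G\to\Gamma$ whose composition with
$\Gamma\to\M(X)$ is $\overline G\to\Phi$. Its kernel lies in $K$. But $K$ is sent into the
subgroup $\prod_yB_{m_y}$ of $\Gamma$, and one of its coordinates is injective. Thus
$\overline G$ embeds in $\Gamma$. By Lemma~\ref{lem:cover} and
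Proposition~\ref{prop:lifts}(a), the preimage of $\overline G$ in $B_n(\St)$ is
$\overline G\times_{\SO}\Sq$. The group $G$ embeds in this pull-back because $\theta$ is
injective on $\Omega$.

It remains to obtain a bound that does not depend on $\theta$. Every element of $G$ of order
$2$ lies in $\theta^{-1}(\{\pm1\})$, so $\Omega$ and $\overline G$ are independent of
$\theta$. In the first two rows of the table, $\overline G_x$ is one of the finitely many
subgroups of $\overline G$ of index at most $2$, and $d_x$ divides the order of the torsion
subgroup of its abelianisation. In the last row, $d_x\leq 5$. So only finitely many
different sets of compatible integers arise. We choose one $\theta$ for each of them, and
take $n_0(G)$ to be the largest of the corresponding bounds.
\end{proof}

\begin{rem}\label{rem:HW}
Consider the Hantzsche--Wendt group
\[
G=\ang{a,b\mid ab^2a^{-1}=b^{-2},\ ba^2b^{-1}=a^{-2}},
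\]
which is torsion free and virtually $\Z^3$. Its abelianisation is finite, so by
Lemma~\ref{lem:polyZ} it embeds in no Artin braid group. Set $\theta(a)=\mathbf j$ and
$\theta(b)=\mathbf j\exp(\pi\mathbf i/3)$. The group $\Phi$ is dihedral of order $6$, and
$G\to\Phi$ factors through the infinite dihedral quotient of $G$ by
$\ang{a^2,b^2}\cong\Z^2$. Its kernel is thus an extension of $\Z$ by $\Z^2$, and $\theta$ is
admissible. At a pole $x$ of order $3$, the character $\chi_x$ factors through $\Z$, so
$d_x=1$. Every $n$ is therefore compatible with $\theta$, and $G$ embeds in $B_n(\St)$ for
all sufficiently large $n$.
\end{rem}

\begin{thebibliography}{GG2}\small

\bibitem[AMS]{AMS} Y.~Antol\'in, A.~Minasyan and A.~Sisto, Commensurating endomorphisms of
acylindrically hyperbolic groups and applications, \emph{Groups Geom. Dyn.} \textbf{10}
(2016); arXiv:1310.8605.

\bibitem[BF]{BF} M.~Bestvina and K.~Fujiwara, Bounded cohomology of subgroups of mapping
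class groups, \emph{Geom. Topol.} \textbf{6} (2002), 69--89.

\bibitem[BH]{BH} J.~S.~Birman and H.~M.~Hilden, On isotopies of homeomorphisms of Riemann
surfaces, \emph{Ann. of Math.} \textbf{97} (1973), 424--439.

\bibitem[BLM]{BLM} J.~S.~Birman, A.~Lubotzky and J.~McCarthy, Abelian and solvable subgroups
of the mapping class group, \emph{Duke Math. J.} \textbf{50} (1983), 1107--1120.

\bibitem[Bo]{Bo} B.~H.~Bowditch, Tight geodesics in the curve complex, \emph{Invent. Math.}
\textbf{171} (2008), 281--300.

\bibitem[DGO]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, Hyperbolically embedded subgroups
and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.}
\textbf{245} (2017), no.~1156.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton
University Press, 2012.

\bibitem[FGL]{FGL} R.~Flores, J.~Gonz\'alez-Meneses and P.~L.~Le\'on-\'Alvarez, Classifying
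spaces for families of virtually abelian subgroups of surface braid groups,
arXiv:2604.15243.

\bibitem[FP]{FP} J.~Franks and K.~Parwani, Zero entropy subgroups of mapping class groups,
arXiv:1502.02288.

\bibitem[GG1]{GG1} D.~L.~Gon\c{c}alves and J.~Guaschi, The classification and the conjugacy
classes of the finite subgroups of the sphere braid groups, \emph{Algebr. Geom. Topol.}
\textbf{8} (2008), 757--785.

\bibitem[GG2]{GG2} D.~L.~Gon\c{c}alves and J.~Guaschi, \emph{The classification of the
virtually cyclic subgroups of the sphere braid groups}, SpringerBriefs in Mathematics, 2013;
arXiv:1110.6628.

\bibitem[GW]{GW} J.~Gonz\'alez-Meneses and B.~Wiest, On the structure of the centralizer of
a braid, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{37} (2004), 729--757.

\bibitem[Hu]{Hu} M.~Hull, Small cancellation in acylindrically hyperbolic groups,
\emph{Groups Geom. Dyn.} \textbf{10} (2016); arXiv:1308.4345.

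\bibitem[Iv]{Iv} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl.
Math. Monogr. \textbf{115}, Amer. Math. Soc., 1992.

\bibitem[Ke]{Ke} S.~P.~Kerckhoff, The Nielsen realization problem, \emph{Ann. of Math.}
\textbf{117} (1983), 235--265.

\bibitem[MH]{MH} C.~Maclachlan and W.~J.~Harvey, On mapping-class groups and Teichm\"uller
spaces, \emph{Proc. London Math. Soc.} \textbf{30} (1975), 496--512.

\bibitem[MM]{MM} H.~A.~Masur and Y.~N.~Minsky, Geometry of the complex of curves I:
Hyperbolicity, \emph{Invent. Math.} \textbf{138} (1999), 103--149.

\bibitem[Mc]{Mc} J.~McCarthy, A ``Tits-alternative'' for subgroups of surface mapping class
groups, \emph{Trans. Amer. Math. Soc.} \textbf{291} (1985), 583--612.

\bibitem[St]{St} M.~Stukow, Conjugacy classes of finite subgroups of certain mapping class
groups, \emph{Turkish J. Math.} \textbf{28} (2004), 101--110.

\bibitem[Wa]{Wa} C.~T.~C.~Wall, Poincar\'e complexes I, \emph{Ann. of Math.} \textbf{86}
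(1967), 213--245.

\end{thebibliography}

\end{document}
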